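# Sharp Path-Length Rates for Gradient-Guided Density Peak Clustering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang and Chen proved that the uphill paths of gradient-guided density peak clustering (GGDPC) converge in length to the gradient flow lines of the density. We determine the exact order of the error. With $n$ observations in $\mathbb R^d$ and step size $\eta_n$, it is at most a constant times $\eta_n+n^{-1/d}/\eta_n$ plus the gradient estimation error, uniformly on compact subsets of the modal basins. This holds for every regular Morse density and has no logarithmic factor. For $d\ge2$ we prove matching lower bounds. In particular, vanishing step sizes give uniformly consistent lengths if and only if $n\eta_n^d\to\infty$. The upper bound extends to the graph distance and, for Morse–Smale densities, to the density waterfall, whose discretization error improves from about $n^{-1/(2d(d+2))}$ to $n^{-1/(2d)}$.

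## 1 Introduction

GGDPC was introduced by Zhang and Chen (2026), cited below as ZC. It links an observation $x$ to the observation of higher estimated density that is closest to $x+\eta_n\nabla\hat p(x)$. The choice $\eta_n=0$ gives the density peak clustering of Rodriguez and Laio (2014).

The central stability result of ZC, their Theorem 8, compares the length $\hat L_n(x)$ of the resulting path with the length $L(x)$ of the gradient flow line from $x$. Write $\bar q_n=(\log n/n)^{1/d}$ and $\sigma_n=\|\nabla\hat p-\nabla p\|_\infty$. At distance of order $\delta_n$ from the basin boundary, they obtain

$$
|\hat L_n-L|=O_P\left(\frac{\bar q_n}{\eta_n}\Big|\log\frac{\bar q_n}{\eta_n}\Big|+\frac{\eta_n+\bar q_n/\eta_n+\sigma_n}{\delta_n}+\frac{\bar q_n\log n}{\eta_n^{d+1}}\right).\tag{1}
$$

They assume that the boundary repels the flow in its normal direction and that the flow is $C^1$-linearizable at saddles. Their graph distance and waterfall theorems inherit this rate and these hypotheses. The last term in (1) arises from charging the path for every observation near the mode, and ZC suggest changing the algorithm to remove it.

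### 1.1 Main Contributions

We show that the unmodified algorithm is governed by

$$
\epsilon_n=\eta_n+\frac{q_n}{\eta_n}+\sigma_n,\qquad q_n=n^{-1/d}.
$$

1. **Upper bound.** Theorem 1 bounds the error by $\epsilon_n$ times an explicit function of the starting point, with no hypothesis on the basin boundary.
2. **Optimality.** Theorem 2 gives matching lower bounds and the exact consistency threshold.
3. **Behavior near the separatrix.** Under weaker hypotheses than those of ZC, Theorem 3 replaces (1) by $\epsilon_n/\delta_n^{1-\kappa}$ for some $\kappa>0$.
4. **Graph distance and waterfall.** Theorem 4 transfers these upper bounds to the graph distance and shows that, for Morse–Smale densities, averaging over the whole sample loses nothing.

For $d\ge2$, the discretization errors at the best step sizes compare as follows. Logarithms are omitted from the bounds of ZC.

| | ZC | This paper |
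|---|---|---|
| Path length and graph distance on compact subsets of basins | $n^{-1/(d(d+2))}$ | $n^{-1/(2d)}$ |
| Waterfall | $n^{-1/(2d(d+2))}$ | $n^{-1/(2d)}$ |
| Step sizes giving consistency | $\eta_n\gg n^{-1/(d(d+1))}$ | $\eta_n\gg n^{-1/d}$ |

### 1.2 Other Related Work

Arias-Castro, Mason and Pelletier (2016) and Arias-Castro and Qiao (2025) study how hill-climbing sequences approximate gradient lines. Length is more delicate than position, because small zigzags accumulate. Baccelli and Bordenave (2007) and Bonichon and Marckert (2011) analyze such paths for planar nearest neighbor navigations, whose search directions are not estimated from the sample.

Our proofs adapt several known ideas. Controlling length differences through total curvature goes back to Fáry and Chakerian; see Cohen-Steiner and Edelsbrunner (2007) and Fasy (2011). Our version uses the curvature of only one of the two curves. The counting arguments follow those for greedy lattice animals (Cox et al., 1993) and increasing chains (Hammersley, 1972). Bounding length by a function of the density gain is Łojasiewicz's method (see Kurdyka, 1998), which ZC apply to the population flow. Reparametrizing time near a saddle is standard in shadowing theory (Pilyugin, 1999). Our passage-time estimate is related to the finite volume property of Harvey and Lawson (2001).

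## 2 Problem Setup and Background

Let $X_1,\dots,X_n$ be i.i.d. with law $P$. We write $|\cdot|$ for Euclidean and operator norms, and $\|\cdot\|_\infty$ for suprema over the support. We work in the model of ZC.

**Assumption 1 (Regular Morse density).**

- (a) $P$ has compact support $\mathcal C$ and a density $p$ bounded away from zero on $\mathcal C$. Also $\mathrm{Leb}(\mathcal C\cap B(x,r))\ge cr^d$ for $x\in\mathcal C$ and $r\le1$.
- (b) $p|_{\mathcal C}$ extends to a $C^3$ function on an open set $\mathcal O\supset\mathcal C$.
- (c) The critical points in $\mathcal C$ are non-degenerate and interior.
- (d) $\mathcal C$ is forward invariant under the flow $\phi_t$ of $\nabla p$.

After a cutoff, the extension, still called $p$, is defined on $\mathbb R^d$ with bounded derivatives. Put $\gamma_x(t)=\phi_t(x)$ and $L(x)=\int_0^\infty|\gamma_x'|\,dt$. The basin of a mode $m_a$ is $\mathcal C_a=\{x\in\mathcal C:\gamma_x(t)\to m_a\}$, and $\partial\mathcal C_a$ is its boundary relative to $\mathcal C$. The basins are relatively open and cover almost all of $\mathcal C$.

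For a critical point $s$, let $H_s=\nabla^2p(s)$, and let $W^s(s)$ and $W^u(s)$ be the stable and unstable manifolds. Call $s$ *simple* if $H_s$ has exactly one positive eigenvalue. Let $\mu$ be the smallest absolute eigenvalue among all the $H_s$. Fix $r_0>0$ so that the closed balls $\overline B(s,4r_0)$ are disjoint and lie in $\mathcal C$, with $|\nabla^2p-H_s|\le\mu/8$ on each.

### 2.1 GGDPC Paths

An observation is *admissible* from $y$ if it has higher $\hat p$ than $y$. Ties between observations are broken by a fixed order. Let $\hat\Phi_n(y)$ be the admissible observation nearest to $y+\eta_n\nabla\hat p(y)$. The path from $x\in\mathcal C$ is $Y_0=x$, $Y_{k+1}=\hat\Phi_n(Y_k)$.

Call $y$ a *peak* if $y\in B(m,r_0)$ for a mode $m$ and no observation in that ball is admissible from $y$. Let $\hat L_n(x)$ be the length of the path up to its first peak. ZC instead stop just before the path leaves its initial basin. Appendix B.3 shows that our upper bounds hold for both rules, and the rules agree on the modal balls used for the lower bounds.

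**Assumption 2 (Regular estimator and step size).** The estimator satisfies $\|\hat p\|_{C^2(\mathcal O)}\le M$ and $\|\nabla^j\hat p-\nabla^jp\|_\infty\le\iota$ for $j=0,1,2$. Also $0\le\eta_n\le\iota$.

Here $M$ is any fixed number, and $\iota>0$ is a sufficiently small constant. The constants $\iota,c,C$ depend only on $p,\mathcal C,\mathcal O,r_0,M$, and $n$ is large.

Our bounds hold on one event $\Omega_n$ of probability at least $1-C/n$, *simultaneously for all* $(\hat p,\eta_n)$ satisfying Assumption 2. Both may therefore depend arbitrarily on the data. If $\eta_n\to0$ and $\hat p$ is $C^2$-consistent and bounded in probability in $C^2(\mathcal O)$, as in ZC, each upper bound becomes an $O_P$ statement.

## 3 Sharp Stability of GGDPC Paths

### 3.1 Upper Bound

For $x$ in a modal basin, define

$$
A(x)=\exp\int_0^\infty\max\{0,\lambda_{\max}(\nabla^2p(\gamma_x(t)))\}\,dt.
$$

The integrand vanishes near the mode, so $A$ is bounded on compact subsets of each basin.

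**Theorem 1 (Path-length stability).** *Under Assumptions 1 and 2, on $\Omega_n$, every $x$ in a modal basin satisfies*

$$
|\hat L_n(x)-L(x)|\le C\min\{1,A(x)\epsilon_n\}.
$$

The proof is in Appendix B. Take $\eta_n\asymp n^{-1/(2d)}$ and the boundary-corrected kernel estimator considered by ZC. The error on compact subsets of the basins is then

$$
O_P\big(n^{-1/(2d)}+(\log n/n)^{2/(d+6)}\big).\tag{2}
$$

### 3.2 Matching Lower Bounds

**Theorem 2 (Exact order of the error).** *Let $d\ge2$, let $m$ be a mode, and put $\mathcal E_n=\sup_{x\in B(m,r_0)}|\hat L_n(x)-L(x)|$. Under Assumptions 1 and 2, the following hold on $\Omega_n$.*

*(a) If $0\le\eta_n\le(\log n)^{-4}$, then $\mathcal E_n\ge c\min\{1,q_n/\eta_n\}$.*

*(b) If $\hat p=p$ and $H_m$ is not a multiple of the identity, then for every $\eta_n\in[0,\iota]$,*

$$
c\min\{1,\eta_n+q_n/\eta_n\}\le\mathcal E_n\le C\min\{1,\eta_n+q_n/\eta_n\}.
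$$

The proof is in Appendix C. Suppose that $d\ge2$ and $\eta_n,\sigma_n\to0$. By Theorem 1 and part (a), the lengths converge uniformly on compact subsets of the basins **if and only if $n\eta_n^d\to\infty$**. This is true for every density in the model.

In the setting of (b), the best possible rate is exactly $n^{-1/(2d)}$. The condition on $H_m$ excludes radially symmetric modes, around which Euler steps follow the straight flow lines.

### 3.3 Paths Near the Separatrix

**Assumption 3 (Simple boundary saddles).** Every critical point $s\in\partial\mathcal C_a$ is simple and satisfies $W^u(s)\cap\partial\mathcal C_a=\{s\}$.

The normal repulsion assumption of ZC requires simplicity explicitly. It also yields the second condition, since the saddle neighborhoods it exempts are taken sufficiently small. Indeed, a branch of $W^u(s)$ inside the boundary would be tangent to the only positive eigendirection at $s$, making the normal Hessian negative along it near $s$.

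Let $\delta(x)=\min\{1,\inf_{t\ge0}d(\gamma_x(t),\partial\mathcal C_a)\}$.

**Theorem 3 (Stability near the separatrix).** *Under Assumptions 1–3, there is $\kappa\in(0,1)$ such that, on $\Omega_n$,*

$$
|\hat L_n(x)-L(x)|\le\frac{C\epsilon_n}{\delta(x)^{1-\kappa}}\qquad\text{for all }x\in\mathcal C_a\text{ with }\delta(x)\ge C\epsilon_n.
$$

The proof is in Appendix D. By Lemma 6 of ZC, $\delta(x)\ge2\delta_n$ on the region covered by (1). Theorem 3 thus improves (1) on that whole region, without linearization.

## 4 Convergence of the Graph Distance and Density Waterfall

**Assumption 4 (Non-degenerate modal projections).** The support is connected and the modal heights are distinct. Each non-global mode $m_j$ has a unique nearest point $z_j$ in the closure of $\{y\in\mathcal C:p(y)>p(m_j)\}$. This point is interior to $\mathcal C$, lies in a basin $\mathcal C_{\pi(j)}$, and satisfies $z_j-m_j=\mu_j\nabla p(z_j)$ with $\mu_j>0$. The form $I-\mu_j\nabla^2p(z_j)$ is positive definite on $\nabla p(z_j)^\perp$.

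This is the projection hypothesis of ZC. We state connectedness and interiority explicitly, whereas their projection lemma uses them implicitly. Without connectedness, the results below hold with $\|\hat p-p\|_\infty$ added to $\epsilon_n$.

The graph distance $\hat d_G(x)$ is the distance from $x$ to its nearest observation, plus the length of the full path from there to the top-ranked observation. Its population version, for $x\in\mathcal C_a$, is

$$
\bar d_G(x)=L(x)+\sum_j\big(|m_j-z_j|+L(z_j)\big),
$$

where $j$ runs through $a,\pi(a),\pi(\pi(a)),\dots$ and stops before the global mode. The waterfall $\hat Q_n$ is the empirical law of the pairs $(\hat d_G(X_i),\hat p(X_i))$, and $Q$ is the law of $(\bar d_G(X_1),p(X_1))$.

Call $p$ *Morse–Smale* if the stable and unstable manifolds of its critical points in $\mathcal C$ meet transversally. This standard condition holds when every basin satisfies Assumption 3. It also permits critical points with several positive eigenvalues, such as local minima in the plane, which the hypotheses of ZC exclude.

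**Theorem 4 (Graph distance and waterfall).** *Suppose that Assumptions 1, 2 and 4 hold.*

*(a) The bound of Theorem 1 holds for $|\hat d_G(x)-\bar d_G(x)|$. So does the bound of Theorem 3 if the basin of $x$ satisfies Assumption 3.*

*(b) If $p$ is Morse–Smale, then*

$$
\frac1n\sum_{i=1}^n|\hat d_G(X_i)-\bar d_G(X_i)|=O_P(\epsilon_n),\qquad
\mathrm{Wass}_1(\hat Q_n,Q)=O_P\Big(\epsilon_n+\|\hat p-p\|_\infty+\frac{\log n}{\sqrt n}\Big).
$$

The proof is in Appendix E. With kernel estimators, the waterfall converges at rate (2). In the plane this is $n^{-1/4}$, compared with $n^{-1/16}$ in ZC, up to logarithms.

## 5 Discussion

Theorems 1 and 2 settle how the uniform path-length error depends on the step size. Three questions are not resolved here.

**1. The waterfall rate.** Our lower bounds concern the uniform error. We do not prove that Theorem 4(b) is optimal or that it needs transversality.

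**2. Minimax estimation.** For $d\le2$, rate (2) agrees up to a logarithm with the minimax rate $n^{-2/(d+6)}$ for locating a mode (Tsybakov, 1990). For $d\ge3$, Theorem 2(b) shows that GGDPC lengths can converge more slowly than this even when $p$ is known. The exact minimax rate for $L$ is a separate problem.

**3. Small step sizes.** When $n\eta_n^d$ is bounded and $d\ge2$, the lengths are bounded but not uniformly consistent. We do not identify their limit.

# Supplementary Materials

We drop the index $n$ from $q,\eta,\sigma,\epsilon$. Note that $\epsilon\ge2\sqrt q$, which dominates $q$ times any power of $\log n$.

## A Technical Results on Gradient Flows

This appendix is deterministic, and $\epsilon$ denotes an arbitrary positive number in it.

### A.1 Length and Total Curvature

If $s$ is a critical point nearest to $y\in\mathcal C$, non-degeneracy gives

$$
|\nabla p(y)|\asymp|y-s|,\qquad|p(y)-p(s)|\le C|\nabla p(y)|^2.\tag{3}
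$$

**Lemma 5 (Speed and length).** *For every flow line $\gamma$ in $\mathcal C$ and $r>0$, we have $\int_{\{|\gamma'|\ge r\}}|\gamma'|^{-1}dt\le C/r$. An arc along which $p$ increases by at most $r^2$ has length at most $Cr$. In particular, $L\le C$.*

*Proof.* While $r\le|\gamma'|\le2r$, the value $p(\gamma)$ increases at rate at least $r^2$ and lies within $Cr^2$ of a critical value. This lasts a total time at most $C$. Dyadic summation gives the first claim and $\int_{\{|\gamma'|\le r\}}|\gamma'|\le Cr$. The rest of the arc has length at most $r^{-1}\int|\gamma'|^2\le r$. ∎

Near a critical point $s$, use coordinates $(u,w)$ centered at $s$ in the positive and negative eigenspaces of $H_s$. Let $U_s=\{|u|\le r_1,|w|\le r_1\}$, where $r_1\ll r_0$ is fixed.

In $B(s,r_0)$, the norm $|w|$ decreases when $|w|\ge|u|$, and $|u|$ grows exponentially when $|u|\ge|w|$. A flow line can therefore leave $U_s$ only through $|u|=r_1$, and it then leaves $B(s,r_0)$. It cannot return, because arcs with both ends in $U_s$ have length at most $Cr_1<r_0/2$.

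So $\gamma_x$ occupies $U_s$ during at most one time interval, whose length we call $\tau_s(x)$. The time spent outside all the boxes is bounded. Inside $U_s$,

$$
\int|\nabla^2p(\gamma_x)-H_s|\,dt\le C\int|\gamma_x-s|\,dt\le C\int|\gamma_x'|\,dt\le C.\tag{4}
$$

Let $\Sigma$ be the set of non-modal critical points and $\lambda_s=\lambda_{\max}(H_s)$. By (4),

$$
A(x)\asymp\exp\sum_{s\in\Sigma}\lambda_s\tau_s(x).\tag{5}
$$

**Lemma 6 (Bounded total curvature).** *The unit tangent $\nu$ of any nonconstant flow line in $\mathcal C$ satisfies $\int|\nu'|\,dt\le C$.*

*Proof.* We have $\nu'=(I-\nu\nu^T)\nabla^2p(\gamma)\nu$. This is bounded, so it suffices to work in one box $U_s$. Put $E=\nabla^2p(\gamma)-H_s$.

For consecutive distinct eigenvalues $\alpha_-<\alpha_+$ of $H_s$, let $\Pi$ be the spectral projection onto the eigenvalues at least $\alpha_+$. Set $a=|\Pi\gamma'|$ and $b=|(I-\Pi)\gamma'|$. Almost everywhere, $a'\ge\alpha_+a-|E||\gamma'|$ and $b'\le\alpha_-b+|E||\gamma'|$. The angle $\theta=\arctan(a/b)\in[0,\pi/2]$ therefore satisfies

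$$
\theta'\ge(\alpha_+-\alpha_-)\sin\theta\cos\theta-2|E|.
$$

By (4), $\int(\alpha_+-\alpha_-)\sin\theta\cos\theta\,dt\le C$.

Finally, $|(I-\nu\nu^T)\Pi\nu|=\sin\theta\cos\theta$, and $H_s=\lambda_{\min}(H_s)I+\sum(\alpha_+-\alpha_-)\Pi$, summed over the spectral gaps. Add the bounds over the gaps and use (4) for $E$. ∎

### A.2 Lengths of Approximate Flow Lines

Call a locally Lipschitz curve $Y:[0,\infty)\to\mathbb R^d$ an *$\epsilon$-curve* if it has two properties.

- **(P1)** The error $\omega=Y'-\nabla p(Y)$ satisfies $\int_t^{t+1}|\omega|^2\le\epsilon^2$ for all $t$.
- **(P2)** For $D\ge\epsilon$, each arc with both ends within distance $D$ of the same critical point has length at most $CD$.

**Lemma 7 (Tracking).** *Let $x$ lie in a basin, and define $a(t)$ as $A(x)$ with the integral stopped at $t$. If (P1) holds, $|Y(0)-x|\le\epsilon$ and $\epsilon A(x)\le c$, then $|Y(t)-\gamma_x(t)|\le C\epsilon a(t)$ for all $t$.*

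*Proof.* Let $t_*$ be the time at which $\gamma_x$ enters the box of its mode. Before $t_*$, we have $a'/a\ge\mu/2$ except on a set of bounded measure. Hence, for $t\le t_*$,

$$
\int_0^ta\le Ca(t),\qquad\int_0^t|\omega|/a\le C\epsilon.
$$

The distance $D=|Y-\gamma_x|$ satisfies $D'\le(a'/a+CD)D+|\omega|$. As long as $\int_0^tD\le1$, Grönwall's inequality gives $D(t)\le C\epsilon a(t)$. This implies $\int_0^tD\le C\epsilon A(x)<1$, so the bound persists up to $t_*$.

Afterwards, strong concavity gives $D'\le-\mu D/2+|\omega|$ while $D\le r_0$. Thus $D\le D(t_*)+C\epsilon<r_0$ for all later times. ∎

**Lemma 8 (Length comparison).** *Suppose that an $\epsilon$-curve $Y$ and a flow line $\gamma$ in $\mathcal C$ satisfy $|Y-\gamma|\le D$ on a time interval, where $D\ge\epsilon$. Their lengths on that interval differ by at most $CD$.*

*Proof.* For each critical point $s$, remove the times between the first and last visit of $\gamma$ to $\overline B(s,D)$. By Lemma 5 and (P2), both curves have length at most $CD$ on the removed set. What remains is a bounded number of intervals, on which $|\gamma'|\ge cD$.

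On these intervals put $h=Y'-\gamma'$. The inequality $2|Y'||\gamma'|\le|Y'|^2+|\gamma'|^2$ gives

$$
0\le|Y'|-|\gamma'|-\nu\cdot h\le\frac{|h|^2}{2|\gamma'|}.
$$

Integration by parts and Lemma 6 show that $|\int\nu\cdot h|\le CD$.

Since $|h|\le|\omega|+CD$, the integral of $|h|^2$ over any unit of time is at most $CD^2$. Over such a period $|\gamma'|$ changes by a bounded factor, because $|\gamma''|\le C|\gamma'|$. Lemma 5 now gives

$$
\int\frac{|h|^2}{|\gamma'|}\,dt\le CD^2\int_{\{|\gamma'|\ge c'D\}}\frac{dt}{|\gamma'|}\le CD.\qquad∎
$$

At a simple saddle, most of the tracking error is a delay along the flow, which barely affects length. To exploit this, define

$$
A_*(x)=A(x)\exp\Big(-\frac\mu4\max_{s\text{ simple}}\tau_s(x)\Big),
$$

where an empty maximum is zero. By (5), $c\le A_*\le A$.

**Proposition 9 (Length of an approximate flow line).** *Let $x$ lie in a basin, and let $Y$ be an $\epsilon$-curve with $|Y(0)-x|\le\epsilon$. If $\epsilon A(x)\le c$, then $|\operatorname{length}(Y)-L(x)|\le C\epsilon A_*(x)$.*

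*Proof.* Lemmas 7 and 8 give the bound $C\epsilon A(x)$. It remains to gain the factor $e^{-\mu\tau/4}$ when $\gamma=\gamma_x$ occupies the box of a simple saddle $s$ during $[t_0,t_2]$, with $\tau=t_2-t_0\ge2$.

**Step 1: A hyperbolic estimate.** Suppose that $Z'=(H_s+E)Z+\omega$ on $[t_-,t_+]$, where $|E|\le\mu/8$ and $\omega$ obeys (P1). Then

$$
|Z(t)|\le CW(t),\qquad W(t)=e^{-\mu(t-t_-)/2}|Z_w(t_-)|+e^{-\mu(t_+-t)/2}|Z_u(t_+)|+\epsilon.\tag{6}
$$

Indeed, solving forward for $Z_w$ and backward for $Z_u$ gives

$$
|Z(t)|\le CW(t)+\frac\mu8\int_{t_-}^{t_+}e^{-\mu|t-t'|}|Z(t')|\,dt'.
$$

Since $W(t')\le e^{\mu|t-t'|/2}W(t)$, we get $\sup|Z|/W\le C+\frac12\sup|Z|/W$, which proves (6).

Let $t_1=(t_0+t_2)/2$. Applying (6) to $\gamma-s$, with no forcing term, gives $|\gamma'(t)|\le Ce^{-\mu\tau/4}$ for $|t-t_1|\le1$.

**Step 2: A time shift.** Put $D=\epsilon a(t_2)e^{-\mu\tau/4}$. By (4), $D\ge c\epsilon$ and $\epsilon a(t_1)\le CD$. So $|Y-\gamma|\le CD$ on $[0,t_1]$.

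At time $t_2$, the scalar coordinate $u$ of $\gamma$ has speed bounded below. By Lemma 7, there is a shift $|\vartheta|\le C\epsilon a(t_2)\le1$ such that $\tilde\gamma=\gamma(\cdot+\vartheta)$ and $Y$ have equal $u$-coordinates at $t_2$. The arc of $\gamma$ between $t_1$ and $t_1+\vartheta$ has length at most $CD$.

On $[t_1,t_2]$, both $Y$ and $\tilde\gamma$ lie in $B(s,4r_0)$. Applying (6) to their difference gives $|Y-\tilde\gamma|\le CD$ there.

Restart Lemma 7 at $t_2$, with $CD$ in place of $\epsilon$. Since $A(\tilde\gamma(t_2))\le CA(x)/a(t_2)$, all later distances between $Y$ and $\tilde\gamma$ are at most $C\epsilon A(x)e^{-\mu\tau/4}$. Apply Lemma 8 with $\gamma$ before $t_1$ and with $\tilde\gamma$ after $t_1$. The shift itself changes the length by at most $CD$. ∎

## B Proof of Theorem 1

We show that GGDPC paths are $C\epsilon$-curves. Write $f=\hat p$. By Assumption 2 and the inverse function theorem, $f$ has one critical point $\tilde s$ within $C\sigma$ of each critical point $s$ of $p$, and no others in $\mathcal C$. It also satisfies (3).

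We use a consequence of the relative Vapnik–Chervonenkis inequalities (Vapnik, 1998). With probability at least $1-1/n$, every ball or rectangular box $S$ contains at most $C(nP(S)+\log n)$ observations, and contains at least one if $nP(S)\ge C\log n$. In particular, for a suitable $\zeta=Cq(\log n)^{1/d}$, every ball of radius $\zeta$ centered in $\mathcal C$ contains an observation.

The event $\Omega_n$ is the intersection of this event with those of Lemmas 11 and 12, the latter for two fixed values of its parameter. None of them refers to $f$ or $\eta$. By strong concavity, every peak in $B(m,r_0)$ is within $C\zeta$ of $\tilde m$.

### B.1 Rounding Errors Along a Path

Let $\beta=C_1(\eta+\sigma)$, with $C_1$ large. Taking $\iota$ small makes $\beta$ small.

**Lemma 10 (One step).** *Let $y\in\mathcal C$ not be a peak. Then $\hat\Phi_n(y)$ is defined. Put $G=|\nabla f(y)|$, $v=\eta\nabla f(y)$ and $r=|\hat\Phi_n(y)-y-v|$. Set $\rho=r$ if $y\in\bigcup_sB(s,r_0)$ or $r>\beta|v|$, and set $\rho=0$ otherwise. Then*

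$$
r\le\rho+\beta|v|,\qquad\rho\le C\zeta.
$$

*If $G>C\zeta$ and $\rho>0$, then $B(\hat\Phi_n(y),2\rho)$ contains a ball of radius $\rho/8$ that is centered in $\mathcal C$ and has no observations.*

*Proof.* Read $r=\infty$ if no observation is admissible. Suppose first that $G>8\zeta/c_1$ and $\rho>0$, where $c_1$ is a small constant. Put

$$
h=\min\{\rho,c_1G\},\qquad t=\eta+\frac h{2G},\qquad z_0=y+t\nabla f(y).
$$

There is $z\in\mathcal C$ with $|z-z_0|\le h/8$. If $y\in\bigcup_sB(s,r_0)$, take $z=z_0$. Otherwise $G\ge c$ and $h\ge\beta|v|$, and $z=\gamma_y(t)$ works because

$$
|z-z_0|\le Ct(t+\sigma)\le C\eta(\eta+\sigma)+Ch(h+\eta+\sigma)\le h/8.
$$

Every $y'\in B(z,h/8)$ satisfies $|y'-y-v|<3h/4<r$ and

$$
f(y')-f(y)\ge G(|v|+h/4)-C(|v|+h)^2>0,
$$

since $|v|+h\le(\iota+c_1)G$. An observation in this ball would be admissible and closer to $y+v$ than $\hat\Phi_n(y)$. So the ball is empty. This forces $h\le8\zeta<c_1G$, and therefore $h=\rho$, which proves the claims in this case.

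If $G\le8\zeta/c_1$, then $y$ is within $C\zeta$ of some $\tilde s$. When $s$ is a mode, some observation in $B(s,r_0)$ is admissible, and strong concavity puts it within $C\zeta$ of $\tilde s$. Otherwise, move from $y$ a distance $K\zeta$ along a positive eigendirection of $H_s$. On the $\zeta$-ball about that point, $f-f(y)\ge(cK^2-CK)\zeta^2>0$ for large $K$. In both cases $r\le C\zeta$. ∎

Along a path before its first peak, write $G_k,v_k,\rho_k$ for these quantities, and put

$$
\Delta_k=Y_{k+1}-Y_k=v_k+\xi_k.
$$

The vertices $Y_1,Y_2,\dots$ are distinct observations. The next lemma says that no path meets many large empty balls, even if $f$ is chosen after seeing the sample.

**Lemma 11 (Mean-square rounding error).** *Outside an event of probability at most $1/n$, every interval $I$ of steps of every such path satisfies*

$$
\sum_{k\in I}(\rho_k/q)^2\le C\Big(|I|+\frac\beta q\sum_{k\in I}|v_k|+\log^3n\Big).\tag{7}
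$$

*The same bound holds for $\sum_{k\in I}|\xi_k|/q$.*

*Proof.* **Step 1: Encoding vertices.** Let $b_k=\lceil1+(\rho_k+\beta|v_k|)/q\rceil$ and $T=\sum_Ib_k\le Cn^2$. Then $|\xi_k|\le qb_k$ and $|v_{k+1}-v_k|\le C\eta|\Delta_k|\le qb_k$. For $k<k'$ and $t=\sum_{k\le j<k'}b_j$, it follows that

$$
k'-k\le t,\qquad|v_{k'}-v_k|\le qt,\qquad|Y_{k'}-Y_k-(k'-k)v_k|\le2qt^2.
$$

Choose $l$ endpoints of steps in $I$, in order, and round their pairs $(Y_k,v_k)$ to $(z_i,u_i)\in(q\mathbb Z^d)^2$. The first pair lies in a fixed bounded set. There are integers $1\le n_i\le t_i$ with $\sum t_i\le T$ such that

$$
|u_{i+1}-u_i|\le Cqt_i,\qquad|z_{i+1}-z_i-n_iu_i|\le Cqt_i^2.
$$

Call any lattice sequence with these properties an *$(l,T)$-skeleton*. There are at most $Cn^2$ first pairs and, given $t_i$, at most $Ct_i^{3d+1}$ choices for the next pair. There are $\binom T{l-1}$ choices of $(t_i)$. By the arithmetic–geometric mean inequality, for $l\le T$ the number of skeletons is at most

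$$
n^2(CT/l)^{(3d+2)l}.
$$

**Step 2: One scale.** Let $R=2^jKq\le C\zeta$, where $j\ge0$ and $K\ge\sqrt d$ is a constant chosen later. Let $J\ge1$ be the number of steps in $I$ with $R<\rho_k\le2R$ and $G_k>C\zeta$. Among their endpoints choose a maximal $12R$-separated family, and form its skeleton.

The balls $B(z_i,5R)$ are disjoint. By Lemma 10, each contains an empty ball of radius $R/16$ centered at a point of a fixed maximal $R/16$-separated subset of $\mathcal C$. There are at most $C^l$ choices of these centers. Moreover, $U=\bigcup_iB(z_i,13R)$ contains at least $J$ observations.

Fix a skeleton and the centers, and let $V$ be the union of the small balls. Then $P(V)\ge clR^d$ and $P(U)\le ClR^d$. For a small constant $\theta>0$, Markov's inequality bounds the probability that $V$ is empty and $U$ contains at least $J$ observations by

$$
e^{-\theta J}\big(1-P(V)+(e^\theta-1)P(U)\big)^n\le\exp\big(-\theta J-cl(R/q)^d\big).
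$$

There are at most $n^5$ quadruples $(R,T,l,J)$. By a union bound, with probability at least $1-1/n$, every quadruple that occurs satisfies

$$
\theta J\le C\log n+(3d+2)\,l\log(CT/l)-cl(R/q)^d\le C\log n+CTe^{-c'(R/q)^d}.
$$

For the last inequality, move the negative term inside the logarithm and use $\log x\le x$. The constants do not depend on $K$. At most $C\log n$ vertices have $G_k\le C\zeta$, so the same bound holds for the number of all steps with $R<\rho_k\le2R$.

**Step 3: Summation.** Let $S$ be the left side of (7). Summing over $R$ and taking $K$ large gives

$$
S\le K^2|I|+C\log^3n+T/4.
$$

Since $T\le3|I|+S+\beta q^{-1}\sum_I|v_k|$, this proves (7). The last assertion follows from $|\xi_k|\le qb_k$. ∎

### B.2 Length and Density Gain

**Lemma 12 (Chains are neither flat nor straight).** *For every $K$ there is $c_K>0$ such that the following holds with probability at least $1-1/n$. Every chain $Z_0,\dots,Z_N$ of distinct observations with $N\ge\log n$ and length $\ell\le KqN$ satisfies*

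$$
\sum_{k<N}|\nu\cdot(Z_{k+1}-Z_k)|\ge c_K\ell\quad\text{for all unit vectors }\nu.
$$

*If $d\ge2$, it also satisfies $|Z_N-Z_0|\le(1-c_K)\ell$.*

*Proof.* Fix $\nu$. Let $\chi(z)=|\nu\cdot z|$, or let $\chi(z)=|z|-\nu\cdot z$ if $d\ge2$. In either case $\chi>0$ almost everywhere. Choose $K'$ so large that

$$
\|p\|_\infty\int e^{-|z|-K'\chi(z)}dz\le e^{-2K-3}.
$$

Give each chain the weight $\exp\big(-[\ell+K'\sum_k\chi(Z_{k+1}-Z_k)]/q\big)$. Since $nq^d=1$, the expected total weight of all $N$-step chains is at most $ne^{-(2K+3)N}$.

A chain with $\ell\le KqN$ and $\sum\chi\le\ell/K'$ has weight at least $e^{-2KN}$. So one exists with probability at most $ne^{-3N}$. Sum over $N\ge\log n$ and over a $1/(2K')$-net of directions. As $\chi(z)$ is $|z|$-Lipschitz in $\nu$, both claims follow with $c_K=1/(2K')$. ∎

**Lemma 13 (Length is controlled by density gain).** *On $\Omega_n$, for every $\eta\in[0,\iota]$ and all indices $k<k'$ up to the first peak,*

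$$
\sum_{k\le i<k'}|\Delta_i|\le C\sqrt{f(Y_{k'})-f(Y_k)}+\sqrt q.
$$

*Proof.* Let $N=\lceil\log^3n\rceil$, and choose $K$ so that $|v_i|\ge K\zeta$ implies $|\xi_i|\le|v_i|/4$. Cut the path into successive pieces. At the current index $i$, use the first rule that applies.

1. If $|v_i|\ge K\zeta$, take one step.
2. If $G_i\ge q\log^5n$ and $1\le i\le k'-N$, take $N$ steps.
3. Otherwise, discard one step.

By (3) for $f$ and the bound on ball counts, at most $N+1+C\log^{5d}n$ steps are discarded. Each has length at most $C\zeta$, so their total length is below $\sqrt q$.

We claim that each retained piece, of length $\ell$, satisfies

$$
\ell\le G_i,\qquad\text{gain in }f\ \ge\ cG_i\ell.\tag{8}
$$

Under rule 1, this follows from Taylor's formula and $|\xi_i|\le|v_i|/4$.

Under rule 2, $\eta\le C\log^{-4}n$, so $\eta N=o(1)$. Since $|v_{j+1}-v_j|\le C\eta(|v_j|+\zeta)$, every step of the piece has length at most $C\zeta$. Thus $\ell\le CN\zeta=o(G_i)$, and $\nabla f=G_i(\nu+o(1))$ along the piece for one unit vector $\nu$. Because $f$ never decreases from one vertex to the next, the gain equals

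$$
\sum_j|f(Y_{j+1})-f(Y_j)|\ge G_i\Big(\sum_j|\nu\cdot\Delta_j|-o(\ell)\Big).
$$

Lemma 11 gives $\sum_j|\xi_j|\le C_2N(q+\beta|v_i|)$. If $|v_i|\ge8C_2q$, this is at most $N|v_i|/4$, and so $\sum_j\nu\cdot\Delta_j\ge\ell/2$. Otherwise $\ell\le CqN$, and Lemma 12 gives $\sum_j|\nu\cdot\Delta_j|\ge c\ell$. This proves (8).

Now consider the increasing function

$$
\Theta(t)=\sum_s\operatorname{sgn}(t-f(\tilde s))\,|t-f(\tilde s)|^{1/2}.
$$

By (3) and $\ell\le G_i$, the values of $f$ on a retained piece lie within $CG_i^2$ of a critical value. There $\Theta'\ge c/G_i$, so by (8), $\Theta\circ f$ gains at least $c\ell$ on the piece. Sum over the pieces and use $\Theta(b)-\Theta(a)\le C\sqrt{b-a}$. ∎

### B.3 Main Proof of Theorem 1

Lemmas 5 and 13 give $L,\hat L_n\le C$. We may therefore assume that $\epsilon$ is small, and in particular that $\eta>0$.

Interpolate the path linearly, with $Y(k\eta)=Y_k$. After the first peak, continue by the population flow. The peak is within $C\epsilon$ of a mode, so this adds length at most $C\epsilon$.

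Every step has length at most $C(\eta+\zeta)\le C\epsilon$. During step $k$ we have $|\omega|\le C\epsilon+\rho_k/\eta$. A unit of time meets at most $\eta^{-1}+2$ steps, and $\sum|v_k|\le C$ over them. Hence (7) gives

$$
\int_t^{t+1}|\omega|^2\le C\epsilon^2+\frac{Cq^2}\eta\Big(\frac1\eta+\frac\beta q+\log^3n\Big)\le C\epsilon^2.
$$

Next, take an arc whose ends are within $D\ge\epsilon$ of a critical point $s$. Remove any part after the peak and extend the rest to whole steps. The new ends are within $CD$ of $\tilde s$, so $f$ gains at most $CD^2$ between them. Lemma 13 gives (P2). Thus $Y$ is a $C\epsilon$-curve.

Let $x\in\mathcal C_a$ and $y\in\mathcal C$, and let $\epsilon'\ge\max\{\epsilon,|y-x|\}$. Proposition 9 applied to the path from $y$ shows that

$$
\epsilon'A(x)\le c\quad\Longrightarrow\quad|\hat L_n(y)-L(x)|\le C\epsilon'A_*(x).\tag{9}
$$

Taking $y=x$ and $\epsilon'=\epsilon$ proves the theorem, since the bound is trivial when $\epsilon A(x)>c$.

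It remains to compare the stopping rules. Under the hypothesis of (9), switching to the population flow at any vertex preserves (P1). By Lemma 7, that flow converges to $m_a$. So the path stays in $\mathcal C_a$ up to its first peak, which lies in $B(m_a,r_0)$.

Since $p\le p(m_a)-c$ on $\mathcal C_a\setminus B(m_a,r_0)$, no observation of $\mathcal C_a$ is admissible from such a peak. The rule of ZC therefore never stops later than ours, and the two rules agree under the hypothesis of (9). They also agree for every $\eta\le\iota$ when the path starts in $B(m_a,r_0)$, because short uphill steps and strong concavity confine it to $B(m_a,3r_0)\subset\mathcal C_a$. ∎

## C Proof of Theorem 2

### C.1 The Length Function Near a Mode

**Lemma 14.** *The function $L$ is $C^1$ on $B(m,r_0)\setminus\{m\}$, and $L(m+ry)/r\to1$ as $r\downarrow0$ for each unit eigenvector $y$ of $H_m$. If $H_m$ is not a multiple of the identity, then*

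$$
b=\Big(\nabla L+\frac{\nabla p}{|\nabla p|}\Big)^T\nabla^2p\,\nabla p
$$

*is negative somewhere in $B(m,r_0)\setminus\{m\}$.*

*Proof.* On this ball $|D\phi_t|\le e^{-\mu t/2}$. We may therefore differentiate under the integral, obtaining the continuous function

$$
\nabla L(x)=\int_0^\infty D\phi_t(x)^T\,\nabla^2p(\gamma_x(t))\,\nu(t)\,dt.
$$

Put $S=-H_m$ and $g(t)=-Se^{-St}y$, where $y\ne0$. For $x=m+ry$ and $r\downarrow0$, we have $\gamma_x'(t)/r\to g(t)$ and $D\phi_t(x)\to e^{-St}$. By dominated convergence, $L(x)/r\to\int|g|$, which equals $1$ for a unit eigenvector. Likewise,

$$
\frac{b(x)}r\to\int_0^\infty\frac{|Sg|^2}{|g|}dt-\frac{g^TSg}{|g|}(0)
=-\int_0^\infty\frac{|Sg|^2|g|^2-(g^TSg)^2}{|g|^3}\,dt.
$$

The equality uses $(g^TSg/|g|)'=-2|Sg|^2/|g|+(g^TSg)^2/|g|^3$. By the Cauchy–Schwarz inequality, the limit is negative unless $y$ is an eigenvector. ∎

### C.2 Main Proof of Theorem 2

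**Part (a).** Let $r=\min\{r_2,q/\eta\}$, where $r_2$ and $\theta$ are small constants chosen below. Then $r\ge q\log^4n\gg\zeta$.

If $|\tilde m-m|\ge\theta r$, then $\hat L_n(m)\ge\theta r-C\zeta$ while $L(m)=0$, and we are done.

Otherwise, start at $x=m+ry$, where $y$ is a unit eigenvector of $H_m$. The steps are short and $f$ does not decrease, so strong concavity keeps the path within $Cr$ of $\tilde m$ until its peak. Hence $|v_k|\le C\eta r\le Cq$.

Omit the first step, which has length at most $C\zeta$. The remaining chain has $N$ steps and length $\ell$, and its ends are at least $(1-\theta)r-C\zeta$ apart. Lemma 11 gives $\ell\le Cq(N+\log^3n)$. Since $\ell\ge r/2$, we get $N\ge\log^3n$ and $\ell\le KqN$, with $K$ independent of $\theta$ and $r_2$. By Lemma 12,

$$
\hat L_n(x)\ge\frac{(1-\theta)r-C\zeta}{1-c_K}\ge(1+c_K/2)\,r
$$

for small $\theta$. For small $r_2$, Lemma 14 gives $L(x)\le(1+c_K/4)r$. Thus $\mathcal E_n\ge cr$.

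**Part (b).** The upper bound is Theorem 1, as $A=1$ on $B(m,r_0)$. For any fixed $K$, part (a) gives the lower bound when $\eta\le K\sqrt q$. So assume $\eta>K\sqrt q$, with $K\ge1$.

By Lemma 14, there is a closed ball $V\subset B(m,r_0)\setminus\{m\}$ on which $b\le-c$. Start at its center. Steps have length at most $C\eta$, so the first $N=\lfloor c'/\eta\rfloor$ of them stay in the concentric ball of half the radius.

Write $g=\nabla p(Y_k)$ and $H=\nabla^2p(Y_k)$. Here $|\xi_k|=\rho_k$, and uniformly as $\eta\to0$,

$$
\begin{aligned}
|\Delta_k|&=\eta|g|+O(\rho_k),\\
L(\phi_\eta Y_k)-L(Y_k)&=-\eta|g|-\tfrac12\eta^2g^THg/|g|+o(\eta^2),\\
L(Y_{k+1})-L(\phi_\eta Y_k)&=-\tfrac12\eta^2\nabla L(Y_k)^THg+o(\eta^2)+O(\rho_k).
\end{aligned}
$$

The three lines add to $-\frac12\eta^2b(Y_k)+o(\eta^2)+O(\rho_k)$. Also $\hat L_n(Y_0)-\hat L_n(Y_N)=\sum_{k<N}|\Delta_k|$. For small $\iota$, summation gives

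$$
2\mathcal E_n\ge(\hat L_n-L)(Y_0)-(\hat L_n-L)(Y_N)\ge c\eta-C\sum_{k<N}\rho_k.
$$

By (7), the Cauchy–Schwarz inequality and $\eta\ge\sqrt q$,

$$
\sum_{k<N}\rho_k\le Cq\sqrt{N(N+\eta/q+\log^3n)}\le C\sqrt q.
$$

For large $K$ this yields $\mathcal E_n\ge c\eta\ge c(\eta+q/\eta)/2$. ∎

## D Proof of Theorem 3

**Lemma 15 (The last long passage).** *Let $s\in\Sigma$ satisfy $W^u(s)\cap\partial\mathcal C_a\subset\{s\}$. If $x\in\mathcal C_a$ and $\tau_s(x)\ge C$, then $\gamma_x$ reaches $U_{m_a}$ within time $C$ of leaving $U_s$.*

*Proof.* Otherwise, take a sequence of starting points along which both times diverge. A subsequence of the exit points from $U_s$ converges to a point $y\ne s$ whose backward orbit stays in $U_s$. Then $y\in W^u(s)\cap\overline{\mathcal C_a}$, so $y\in\mathcal C_a$. But the time to reach $U_{m_a}$ is bounded near $y$, a contradiction. ∎

*Main proof of Theorem 3.* If $s\notin\overline{\mathcal C_a}$, then $\tau_s$ is bounded on $\mathcal C_a$, because long passages come close to $s$ by (6). By Assumption 3 and Lemma 15, at most one $s\in\Sigma$ has $\tau_s(x)>C$, and that $s$ is simple. If there is none, then $A(x)\le C$ and Theorem 1 suffices. Otherwise, with $\tau=\tau_s(x)$, (5) gives

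$$
A(x)\le Ce^{\lambda_s\tau},\qquad A_*(x)\le Ce^{(\lambda_s-\mu/4)\tau}.
$$

By the stable manifold theorem, the local stable manifold in $U_s$ is a $C^1$ graph $u=\varphi(w)$, with $\varphi(0)=0$ and $|D\varphi|\le1$. Put $h=u-\varphi(w)$. Its derivative along the flow is $\partial_up-D\varphi(w)\nabla_wp$. This function vanishes on the graph, and its $u$-derivative is $\lambda_s+O(|u|+|w|)$. Therefore

$$
h'=\big(\lambda_s+O(|\gamma_x-s|)\big)h.
$$

By (4), $|h|\le Ce^{-\lambda_s\tau}$ at the start of the passage. The segment in the $u$-direction from that point to the graph lies in $\mathcal C$ and ends outside $\mathcal C_a$, so it meets $\partial\mathcal C_a$. Thus $\delta(x)\le Ce^{-\lambda_s\tau}$.

It follows that $A(x)\le C/\delta(x)$ and $A_*(x)\le C\delta(x)^{\kappa-1}$, with $\kappa=\min_{s\in\Sigma}\mu/(4\lambda_s)$. Now apply (9). ∎

## E Proof of Theorem 4

### E.1 Modal Projections

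Each ball $B(m_j,r_0)$ contains exactly one observation that is a peak. Call it $\hat m_j$.

**Lemma 16.** *If $\epsilon\le c$, then on $\Omega_n$ we have $|\hat\Phi_n(\hat m_j)-z_j|\le C\epsilon$ for every non-global mode $m_j$.*

*Proof.* Write $m,\hat m,z$ for $m_j,\hat m_j,z_j$. Put $\hat z=\hat\Phi_n(\hat m)$ and $o=\hat m+\eta\nabla f(\hat m)$, so that $|o-m|\le C\epsilon$.

By compactness and forward invariance, $\phi_T(\mathcal C)$ lies in the interior of $\mathcal C$ for large $T$. This set is connected and contains all modes, so the modes are joined by polygonal paths in $\mathcal C$. The flow joins $z$ to a mode. Integrating $\nabla f-\nabla p$ along these paths, and using $p(z)=p(m)$, gives $|f(z)-f(\hat m)|\le C\epsilon$. This is the only use of connectedness.

Let $\nu=\nabla p(z)/|\nabla p(z)|$. By the implicit function theorem, in a small fixed neighborhood of $z$ the set $\{f\ge f(\hat m)\}$ consists of the points

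$$
y(u,t)=z+u+(\varphi(u)+t)\nu,\qquad u\perp\nu,\quad t\ge0,
$$

where $\varphi$ is bounded in $C^2$ and $|\varphi(0)|+|\nabla\varphi(0)|\le C\epsilon$.

Put $F(u,t)=|y(u,t)-o|^2$. Then $\partial_tF\asymp1$ and $|\nabla_uF(0,0)|\le C\epsilon$. The Hessian of $F(\cdot,0)$ is close to the positive definite form $2(I-\mu_j\nabla^2p(z))$ on $\nu^\perp$. Hence

$$
c(|u|^2+t)-C\epsilon^2\le F(u,t)-F(0,0)\le C(|u|^2+t+\epsilon^2).\tag{10}
$$

For $d\ge2$, the region $|u|\le\epsilon$, $0<t\le C\epsilon^2$ contains a rectangular box of volume $c\epsilon^{d+1}\ge cn^{-3/4}$. It therefore contains an admissible observation. For $d=1$, there is one with $0<t\le3\zeta$. In both cases $|\hat z-m|\le|z-m|+C\epsilon$.

We also know that $\hat z\notin B(m,r_0)$ and $p(\hat z)\ge p(m)-C(\iota+\epsilon)$. Since the modal heights are distinct, $\{y\in\mathcal C\setminus B(m,r_0):p(y)\ge p(m)\}$ is the closure of the strict upper level set, and $z$ is its unique nearest point to $m$. For small $\iota$ and $\epsilon$, compactness puts $\hat z$ in the chosen neighborhood of $z$. Comparing $\hat z$ with the admissible observation by (10), or by monotonicity in $t$ when $d=1$, finishes the proof. ∎

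### E.2 Passage Times of a Morse–Smale Flow

Let $\Lambda_s$ be the sum of the positive eigenvalues of $H_s$. A *disc* at $s$ is a $C^1$ graph $\{w=g(u):|u|\le r_1\}\subset U_s$ with $|Dg|\le1$.

For small $r_1$, we use the graph transform and the inclination lemma in the following standard form (Katok and Hasselblatt, 1995, §6.2).

- **(F1)** For a disc $\Gamma$, let $\Gamma_t$ be the time-$t$ image of its points that remain in $U_s$ up to time $t$. Then $\Gamma_t$ is a disc. As $t\to\infty$, it converges in $C^1$ to the local unstable manifold, uniformly in $\Gamma$.
- **(F2)** Suppose that a $C^1$ submanifold of dimension $\dim W^u(s)$ meets $W^s(s)$ transversally at $z$. For large $T$, its time-$T$ image contains a disc through $\phi_T(z)$ that is arbitrarily $C^1$-close to the local unstable manifold.

**Lemma 17 (Joint tails of passage times).** *For $t\in[0,\infty)^\Sigma$, let $E_t=\{x\in\mathcal C:\tau_s(x)\ge t_s\text{ for all }s\in\Sigma\}$. If $p$ is Morse–Smale, then $P(E_t)\le Ce^{-\Lambda\cdot t}$.*

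*Proof.* Call $z\in\mathcal C$ *tame* if the following holds. Let $\psi_0$ be any $C^1$ map from a neighborhood of $0\in\mathbb R^k$ to $\mathbb R^d$, with $\psi_0(0)=z$, that is transverse at $0$ to the stable manifold containing $z$. Then there are a neighborhood $V$ of $0$ and a constant $C$ such that

$$
\mathrm{Leb}(V\cap\psi^{-1}E_t)\le Ce^{-\Lambda\cdot t}
$$

for all $t$ and all $\psi$ sufficiently $C^1$-close to $\psi_0$. If every point is tame, the lemma follows by taking translations for $\psi_0$ and using compactness.

Points of modal basins are tame, since all passage times through non-modal boxes are bounded near them. We proceed by downward induction on critical values. Let $z\in W^s(s)$ with $s\in\Sigma$, and assume that all points flowing to higher critical points are tame.

By slicing and Fubini's theorem, we may take $k=\dim W^u(s)$. By (F2), for some fixed $T$ the map $\phi_T\circ\psi$ sends a fixed neighborhood of $0$ injectively into a disc $\Gamma$, with Jacobian bounded below, for all $\psi$ near $\psi_0$. Flowing for time $T$ changes each passage time by at most $T$. Shrinking the neighborhoods makes $\tau_s$ exceed any prescribed constant $j_0+1$. It therefore suffices to bound the $u$-measure of $\Gamma\cap E_t\cap\{\tau_s\ge j_0+1\}$, uniformly over discs.

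Consider the part where $j+1\le\tau_s<j+2$, with $j\ge j_0$. For large $j_0$, its time-$j$ image lies in $\Gamma_j$ over a fixed compact annulus in $\{0<|u|<r_1\}$. The points of the local unstable manifold over this annulus are tame, and there it is transverse to their stable manifolds. By (F1) and a finite cover, this image has $u$-measure at most

$$
C\exp\Big(-\sum_{s'\ne s}\Lambda_{s'}t_{s'}\Big).
$$

The map $u(0)\mapsto u(j)$ is injective. Along a trajectory, the tangent planes of the discs are graphs of matrices $S$ with $|S|\le1$. By Liouville's formula and (4), the logarithm of the Jacobian is

$$
\int_0^j\operatorname{tr}\big(\nabla^2_{uu}p+\nabla^2_{uw}p\,S\big)\,dt=\Lambda_sj+O(1).
$$

Pulling back therefore multiplies the measure by at most $Ce^{-\Lambda_sj}$. The same Jacobian bound shows that $\{\tau_s=\infty\}$ is null in $\Gamma$. Summing over $j>t_s-2$ proves that $z$ is tame. ∎

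### E.3 Main Proof of Theorem 4

**Part (a).** A full path visits each observed peak at most once. Lemma 13 therefore gives $\hat d_G\le C$, and Lemma 5 gives $\bar d_G\le C$.

Let $x\in\mathcal C_a$ with $\epsilon A(x)\le c$. The nearest observation to $x$ is within $\zeta\le\epsilon$. By Appendix B.3, its path reaches $\hat m_a$ with length $L(x)+O(\epsilon A_*(x))$.

By Lemma 16, the edge leaving a non-global peak $\hat m_j$ has length $|m_j-z_j|+O(\epsilon)$ and lands within $C\epsilon$ of $z_j$. Since $A(z_j)$ is a fixed finite number, (9) shows that the path then reaches $\hat m_{\pi(j)}$ with length $L(z_j)+O(\epsilon)$. The peak of the global mode is the top-ranked observation. Adding the finitely many pieces, we obtain for every $x$ in a basin

$$
|\hat d_G(x)-\bar d_G(x)|\le C\epsilon A_*(x)+C\,\mathbf 1\{\epsilon A(x)>c\}.\tag{11}
$$

Together with $A_*\le A$ and the bounds on $A$ and $A_*$ in Appendix D, this proves (a).

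**Part (b).** For a simple saddle $s$, the manifold $W^u(s)$ is one-dimensional and tangent to the flow. Transversality forces both of its branches into modal basins. By Lemma 15, at most one simple saddle has $\tau_s(x)>C$.

For simple $s$ we have $\lambda_s=\Lambda_s$. On the set $\Sigma'$ of the other non-modal critical points, $\lambda_s\le\Lambda_s-\mu$. Hence (5) gives

$$
A_*(x)\le C\exp\sum_{s\in\Sigma}(\Lambda_s-\mu/4)\tau_s(x).
$$

Summing Lemma 17 over the integer parts of the passage times yields $\mathbb E A_*(X_1)<\infty$.

Next let $R$ be large, and fix the integer parts $t_s$ of $\tau_s$ for $s\in\Sigma'$. Put $b=\sum_{s\in\Sigma'}\lambda_st_s$. If $A>R$, then either $b\ge\log R-C$, or some simple saddle has $\lambda_s\tau_s\ge\log R-C-b>0$. In both cases, Lemma 17 bounds the probability by $CR^{-1}\exp(-\sum_{s\in\Sigma'}(\Lambda_s-\lambda_s)t_s)$. Summing over $(t_s)$ gives

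$$
P(A>R)\le C/R.
$$

This bound is trivial for bounded $R$. By the Dvoretzky–Kiefer–Wolfowitz inequality, the fraction of observations with $A(X_i)>R$ is at most $C/R+O_P(n^{-1/2})$, uniformly in $R$. We may thus take the random value $R=c/\epsilon$. Since $n^{-1/2}\le\epsilon$, averaging (11) over the sample proves the first claim.

Finally, let $Q_n$ be the empirical law of the pairs $(\bar d_G(X_i),p(X_i))$. Matching equal indices gives $\mathrm{Wass}_1(\hat Q_n,Q_n)\le O_P(\epsilon)+\|\hat p-p\|_\infty$. For a compactly supported law on $\mathbb R^2$, Theorem 1 of Fournier and Guillin (2015) gives $\mathbb E\,\mathrm{Wass}_1(Q_n,Q)\le C\log n/\sqrt n$. The triangle inequality completes the proof. ∎
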